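\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ent}{\mathbf H}
\newcommand{\Inf}{\mathbf I}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\pmid}{p_{m,\nu}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Joint local laws for the middle prime factors\\ of consecutive integers%
\thanks{2020 \emph{Mathematics Subject Classification}: 11N25, 11N37, 11K65.
\emph{Key words}: middle prime factor, local laws, consecutive integers, entropy.}}
\author{Claude}
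\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $k$, the middle prime factors of $k$ consecutive integers are asymptotically independent in total variation, the integers being weighted logarithmically. This gives an unconditional asymptotic formula for their joint local laws at almost all $k$-tuples of primes. We also show that the joint local laws of the number of prime factors are asymptotically invariant under diagonal translation.
\end{abstract}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Pour tout $k$, les facteurs premiers médians de $k$ entiers consécutifs sont asymptotiquement indépendants en variation totale, au sens de la densité logarithmique. Il en résulte une formule asymptotique inconditionnelle pour leurs lois locales conjointes, en presque tout $k$-uplet de nombres premiers. Les lois locales conjointes du nombre des facteurs premiers sont en outre asymptotiquement invariantes par translation diagonale.
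\end{abstract}

\section{Introduction and statement of the results}

\subsection{Description and history of the problem}

The theorems of Hardy--Ramanujan \cite{HR} and Erd\H os--Kac \cite{EK} led to a description of the prime factors of a typical integer by independent random variables. One expects the factorizations of neighbouring integers to be independent of each other as well. For global laws, such as the central limit theorem, the sieve confirms this: see \cite{Ku}. Local laws, which prescribe exact values, lie deeper.

Let $\omega(n)$ and $\Omega(n)$ count the prime factors of $n\ge2$ without and with multiplicity. For $\nu\in\{\omega,\Omega\}$, list the $\nu(n)$ factors in non-decreasing order. The \emph{middle prime factor} $\pmid(n)$ is the one of rank $\lceil\nu(n)/2\rceil$. We write $\log_2=\log\log$.

De Koninck, Doyon and Ouellet \cite{DDO} found a Gaussian limit law for the iterated logarithm of the middle prime factor. McNew, Pollack and Singha Roy estimated its local laws for $\nu=\Omega$ \cite{MPS1}, and studied its distribution in sets of primes such as residue classes \cite{MPS2}. Rotgé \cite{Ro} evaluated the local laws for both choices of $\nu$ whenever $\varepsilon\le\log_2p/\log_2x\le1-\varepsilon$, and described the phase transition at the ratio $1/5$. In the range $\log_2p=\frac12\log_2x+O(\sqrt{\log_2x})$, where the mass lies, his formulae give
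\begin{equation}\label{gauss}
\frac1x\big|\{n\le x:\pmid(n)=p\}\big|\sim
g_x(p):=\frac1p\sqrt{\frac2{\pi\log_2x}}\,
\exp\bigg\{-\frac{2(\log_2p-\frac12\log_2x)^2}{\log_2x}\bigg\}.
\end{equation}

These results concern one integer at a time. For two consecutive integers, other statistics are now well understood, starting with Tao's logarithmic two-point Chowla theorem \cite{Ta}. For the largest prime factors, see \cite{Te,OA2}. For the local laws of $(\nu(n),\nu(n+1))$, see \cite{CR,TT3,An}, and for unweighted two-point correlations see \cite{OA1}.

Much less has been published on three or more integers. Charamaras and Richter \cite[\S1]{CR} conjecture that $\Omega(n+1),\dots,\Omega(n+k)$ are asymptotically independent. They state a weak form, for product test functions, and a strong form, in total variation. Both contain Chowla's conjecture, whose status is reviewed in \cite{Li}. Tao and Teräväinen \cite{TT1,TT2} proved the logarithmic Chowla conjecture for correlations of odd order.

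In this paper we prove independence in total variation for the middle prime factor, for every $k$, with logarithmic weights. The difficulty is the same as for the local laws of $\nu$. The sieve describes the prime factors of $n+1,\dots,n+k$ below a small power of $n$, and leaves out a bounded number of larger ones. Two additional large factors replace the middle factor by its successor, which has, for instance, an unrelated residue modulo $4$. The sieve does not exclude a correlation between the number of large factors of one of our integers and the small factors of the others.

\subsection{Notation}

The letters $p,q$ denote primes and $\PP$ is the set of all primes. We fix $\nu\in\{\omega,\Omega\}$, an integer $k\ge2$, and integers $0=h_1<h_2<\dots<h_k$. Implied constants may depend on these data.

For $2\le w\le\sqrt x$, the symbols $\Prob$ and $\E$ refer to a random integer $n$ with
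\[
\E f(n):=\sum_{x/w<n\le x}\frac{f(n)}n\bigg/\sum_{x/w<n\le x}\frac1n .
\]
The symbol $o(1)$ refers to $w\to\infty$. It is uniform in $x\ge w^2$ and in the sets and the functions bounded by $1$ that occur. All other parameters are fixed before $w$ tends to infinity.

The joint local laws are the quantities
\[
M_\nu(x,w;\mathbf p):=\Prob\big(\pmid(n+h_i)=p_i\ \ (1\le i\le k)\big)\qquad(\mathbf p\in\PP^k).
\]
We write $\|\cdot\|$ for the $\ell^1$ norm of a measure on a countable set. A \emph{box} is a Cartesian product $B_1\times\dots\times B_k$ of arbitrary sets.

Entropy, mutual information and relative entropy are denoted by $\Ent$, $\Inf$ and $\mathbf D$. We use the chain rule, the data processing inequality, and Pinsker's inequality $\|\alpha-\beta\|^2\le2\mathbf D(\alpha\|\beta)$.

\subsection{Main result}

\begin{theorem}\label{main}
We have
\begin{equation}\label{eqmain}
\sum_{\mathbf p\in\PP^k}\Big|M_\nu(x,w;\mathbf p)-\prod_{1\le i\le k}g_x(p_i)\Big|=o(1).
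\end{equation}
\end{theorem}

Since \eqref{eqmain} holds in total variation, it applies to conditions that link the primes to each other.

\begin{corollary}\label{cor}
Let $a_1,\dots,a_k$ be coprime to a positive integer $m$, and let $\varepsilon_{ij}=\pm1$ $(i<j)$. Let $\mathcal A$ be the set of $n$ for which the primes $p_i=\pmid(n+h_i)$ are odd and satisfy
\[
p_i\equiv a_i\pmod m\quad(1\le i\le k),\qquad
\Big(\frac{p_i}{p_j}\Big)=\varepsilon_{ij}\quad(1\le i<j\le k).
\]
Then $\mathcal A$ has logarithmic density $\delta:=\varphi(m)^{-k}2^{-k(k-1)/2}$. Moreover $|\mathcal A\cap[1,X]|\sim\delta X$ as $X\to\infty$ outside a set of logarithmic density zero.
\end{corollary}

The method also gives information on the joint local laws of $\nu$ itself.

\begin{theorem}\label{nu}
Let $\sigma$ be the law of $(\nu(n+h_i))_{1\le i\le k}$, and $\sigma_1$ that of $\nu(n)$.

\textup{(a)} We have
\[
\sum_{\mathbf m\in\Z^k}|\sigma(m_1+1,\dots,m_k+1)-\sigma(m_1,\dots,m_k)|=o(1).
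\]

\textup{(b)} Fix integers $b_1,\dots,b_k$ with sum $b\ge1$. Let $G$ be the normal density with mean $b\log_2x$ and variance $(\sum_i b_i^2)\log_2x$. Then
\[
\sum_{m\in\Z}\Big|\frac1b\,\Prob\Big(m\le\sum_ib_i\nu(n+h_i)<m+b\Big)-G(m)\Big|=o(1).
\]

\textup{(c)} Consider any sequence of pairs $(x,w)$ with $w\to\infty$. If $\sigma(B)-\sigma_1^{\otimes k}(B)\to0$ uniformly over boxes $B$, then $\|\sigma-\sigma_1^{\otimes k}\|\to0$.
\end{theorem}

\noindent\emph{Remarks.} (i) By Markov's inequality, \eqref{eqmain} yields
\[
M_\nu(x,w;\mathbf p)\sim g_x(p_1)\cdots g_x(p_k)
\]
outside a set of tuples of $g_x^{\otimes k}$-measure $o(1)$. The parameter $w$ may grow arbitrarily slowly.

(ii) Corollary \ref{cor} contains the analogue of the logarithmic Chowla conjecture, in all orders, for $\chi(\pmid(n))$, where $\chi$ is a non-principal Dirichlet character. We have not found this in the literature even for $k=2$.

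(iii) Theorem \ref{nu}(a) is a $k$-dimensional logarithmic form of a theorem of Richter \cite{Ri}. Tested against $(-1)^{m_1+\dots+m_k}$, it gives back the odd order theorem of Tao and Teräväinen. Part (b) is a local Erd\H os--Kac law for $\Omega((n+h_1)\cdots(n+h_k))$ in windows of length $k$, and it concerns single values when $b=1$. Part (c) says that the two forms of the Charamaras--Richter conjecture are equivalent in our setting. We do not prove either form.

(iv) We obtain no rate of convergence in \eqref{eqmain}, and we do not remove the logarithmic weight. Being an $\ell^1$ estimate, \eqref{eqmain} says nothing about rare values, such as those at the phase transition of \cite{Ro}.

\medskip
The proof has three steps. In Sections \ref{s2} and \ref{s3} we displace the rank of the middle factor by a parameter $t$, and prove independence on boxes on average over $t$. The average removes the influence of the large prime factors, however they are distributed.

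In Section \ref{s4} we show that the measure of a box does not depend on $t$, because multiplication by a small prime changes $t$ into $t+1$. This step adapts Tao's entropy decrement argument \cite{Ta}, and the comparison of one prime multiplier with two due to Tao and Teräväinen \cite{TT1,TT2}. Its one deep input is the Green--Tao--Ziegler theorem \cite{GTZ}, which enters through \cite{FHK}.

In Section \ref{s5} we pass from boxes to arbitrary sets, by showing that the joint law is close to a mixture of product measures. Here we apply the technique of conditioning on a random set of variables \cite{Mo,BRS} to a hypergraph defined by divisibility. For related product approximations on graphs of large degree and in mean-field models, see \cite{BH,JKR}.

\section{The range of primes containing the middle factor}\label{s2}

For $|f|\le1$ and fixed integers $h$ and $d\ge1$, a change of variable gives
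\begin{equation}\label{affine}
\E f(n+h)=\E f(n)+o(1),\qquad d\,\E\big(\mathbf 1_{d\mid n}f(n)\big)=\E f(dn)+o(1).
\end{equation}
Uniformly in $a$, $d\ge1$ and $0\le h\le\sqrt x$, we also have
\begin{equation}\label{ap}
\Prob(n\equiv a\bmod d)=1/d+O(x^{-1/2}),\qquad\Prob(d\mid n+h)\ll1/d.
\end{equation}

Let $A$ be a finite multiset of primes and $t\in\Z$. We denote by $Z_t(A)$ its element of rank $\lceil(|A|+t)/2\rceil$, and put $Z_t(A)=1$ if there is no such element. For an integer $n$, we define $Z_t(n)$ by taking for $A$ its $\nu(n)$ prime factors. Thus $Z_0=\pmid$. Put
\[
W_t(n):=(Z_t(n),\,\nu(n)-t).
\]
Inserting a prime below $Z_t(n)$ raises its rank by one. Hence
\begin{equation}\label{dil}
W_{t+1}(pn)=W_t(n)\qquad(p\nmid n,\ p<Z_t(n)).
\end{equation}

Let $N$ be a large fixed integer, and set
\[
z:=N^3,\qquad y:=x^{1/N^3},\qquad Q:=\prod_{p\le z}p.
\]
Among the $\nu(n+v)$ prime factors of $n+v$, let $l_v^-$ count those $\le z$ and $l_v^+$ those $\ge y$. Let $A_v$ be the multiset of the others.

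\begin{lemma}\label{offset}
For $0\le v<N$ we have $\E\,l_v^\pm\ll\log N$. For fixed $t$, with probability $1-o(1)$, we have $z<Z_t(n+v)<y$ and
\begin{equation}\label{eqoffset}
W_t(n+v)=\big(Z_{t+l_v^+-l_v^-}(A_v),\ |A_v|+l_v^++l_v^--t\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{ap} and Mertens' theorem. By \eqref{ap} and the divergence of $\sum1/p$, the variable $\nu(n+v)$ tends to infinity in probability. So the rank $\lceil(\nu(n+v)+t)/2\rceil$ falls within $A_v$ with probability $1-o(1)$. Subtracting $l_v^-$ from this rank gives \eqref{eqoffset}.
\end{proof}

We need the fundamental lemma of the sieve with explicit dependence on the dimension.

\begin{lemma}[{\cite[Lemma 6.8, Theorem 6.9]{FI}}]\label{sieve}
Consider a finite sequence of integers with non-negative weights, and a set $\mathcal P$ of primes less than $y$. For squarefree $d$ composed of primes in $\mathcal P$, write the weight of the multiples of $d$ as $Xf(d)+r_d$. Assume that $f$ is multiplicative, that $0\le f(q)<1$, and that
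\[
\prod_{q\in\mathcal P,\ u\le q<u'}(1-f(q))^{-1}\le K\Big(\frac{\log u'}{\log u}\Big)^\kappa\qquad(2\le u<u'\le y).
\]
If $s\ge9\kappa+1$, the weight of the terms with no prime factor in $\mathcal P$ is
\[
\big\{1+O(K^{10}e^{9\kappa-s})\big\}X\prod_{q\in\mathcal P}(1-f(q))+O\Big(\sum_{d\le y^s}|r_d|\Big),
\]
with absolute implied constants.
\end{lemma}

Let $Y$ be the random multiset in which the primes $q\in(z,y)$ have independent Poisson multiplicities of means $1/q$. The next statement is a form of the Kubilius model. It will matter that $\log x/\log y$ is only a power of $N$.

\begin{proposition}\label{couple}
For large $x$, we can define on the same probability space as $n$ a uniform residue $a\bmod Q$ and copies $Y_0,\dots,Y_{N-1}$ of $Y$, in such a way that $a,Y_0,\dots,Y_{N-1}$ are independent and
\[
\Prob\big(n\equiv a\bmod Q,\ A_v=Y_v\ \ (0\le v<N)\big)=1-O(1/N).
\]
\end{proposition}

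\begin{proof}
It suffices to bound the total variation distance between the two laws. By \eqref{ap}, the probability that $q^2\mid n+v$ for some $q>z$ and some $v$ is $\ll N/z$. We may therefore ignore multiplicities in the $A_v$.

Consider an intermediate model. The residue $a$ is uniform, and each $q\in(z,y)$ is independently given to one index $v$, with probability $1/q$ for each index, or to none. Let $M$ be the product of the primes given out. An outcome has probability
\begin{equation}\label{modelprob}
\frac1{QM}\prod_{z<q<y,\ q\nmid M}\Big(1-\frac Nq\Big).
\end{equation}
The mean of $\log M$ is $\ll N\log y$. Hence $M\le x^{1/10}$ with probability $1-O(N^{-2})$.

Fix an outcome with $M\le x^{1/10}$. A prime $q>z$ divides at most one of the $n+v$. So $n$ produces this outcome exactly when it lies in a certain class modulo $QM$ and $\prod_v(n+v)$ has no prime factor $q\in(z,y)$ with $q\nmid M$. Apply Lemma \ref{sieve} with
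\[
X=1/(QM),\quad f(q)=N/q,\quad\kappa=N,\quad K=e^{O(N)},\quad s=N^3/10.
\]
By \eqref{ap}, $r_d\ll N^{\omega(d)}x^{-1/2}\le d^{1/3}x^{-1/2}$. The sum of the remainders is thus $\ll x^{-1/3}$, whereas \eqref{modelprob} is $\gg_Nx^{-1/10}(\log x)^{-N}$. It follows that $n$ produces the outcome with probability $1+O(e^{-N})$ times \eqref{modelprob}. The distance to the intermediate model is therefore $O(N^{-2})$.

Finally, the Bernoulli and Poisson laws of mean $N/q$ are at distance $O(N^2/q^2)$. The intermediate model is thus at distance $O(N^2/z)=O(1/N)$ from the independent Poisson model.
\end{proof}

\section{Estimates in the Poisson model}\label{s3}

Put $\Lambda:=\sum_{z<q<y}1/q=\log_2x+O_N(1)$. Cut $(0,1]$ into consecutive intervals of lengths $1/(q\Lambda)$, in increasing order of $q$, and let $\psi$ take the value $q$ on the corresponding interval. Let $m$ be a Poisson variable of mean $\Lambda$. Given $m$, let $u_1<\dots<u_m$ be $m$ independent uniform points of $(0,1]$, put in order. Then $\{\psi(u_1),\dots,\psi(u_m)\}$ has the law of $Y$. We may thus write
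\[
Z_t(Y)=\psi(u_{j(t)}),\qquad j(t):=\lceil(m+t)/2\rceil,
\]
whenever $1\le j(t)\le m$.

\begin{lemma}\label{marg}
The law of $Z_0(Y)$ is at $\ell^1$ distance $o(1)$ from $g_x$.
\end{lemma}

\begin{proof}
The points $\Lambda u_j$ form a Poisson process of intensity $1$ on $(0,\Lambda]$. A point has rank $\lceil m/2\rceil$ exactly when the number of points above it, minus the number below it, is $0$ or $1$. So $\Lambda u_{j(0)}$ has density $\Prob(V'-V\in\{0,1\})$ at $s$, where $V,V'$ are independent Poisson variables of means $s$ and $\Lambda-s$. By the local limit theorem, this density is
\[
\{1+o(1)\}\frac2{\sqrt{2\pi\Lambda}}\,e^{-(\Lambda-2s)^2/(2\Lambda)}\qquad\big(|s-\tfrac12\Lambda|\le C\sqrt\Lambda\big)
\]
for every fixed $C$. The prime $q$ corresponds to an interval of length $1/q$ on which $s=\log_2q+O_N(1)$. Hence $\Prob(Z_0(Y)=q)\sim g_x(q)$ in the corresponding range. By Mertens' theorem, $g_x$ has total mass $1+o(1)$, and its mass outside this range is small when $C$ is large.
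\end{proof}

\begin{lemma}\label{noise}
Let $\chi:\PP\cup\{1\}\to[0,1]$ and $D_t:=\chi(Z_{t+1}(Y))-\chi(Z_t(Y))$. For fixed $t$ and $t'$,
\[
\E D_t=o(1),\qquad|\E D_tD_{t'}|\ll(1+|t-t'|)^{-1/2}+o(1).
\]
\end{lemma}

\begin{proof}
For $\alpha\ge1$ and $\beta\ge3$, the law $\mathrm{Beta}(\alpha+1,\beta-1)$ has density $(\beta-1)s/\{\alpha(1-s)\}$ with respect to $\mathrm{Beta}(\alpha,\beta)$. The mean square of this density is
\[
\frac{(\alpha+1)(\beta-1)}{\alpha(\beta-2)}=1+O\Big(\frac1\alpha+\frac1\beta\Big).
\]
The two laws are therefore at total variation distance $\ll\alpha^{-1/2}+\beta^{-1/2}$.

Put $u_0=0$ and let $0\le i<j\le m-2$. Given $m,u_1,\dots,u_i$, the variable $(u_j-u_i)/(1-u_i)$ has law $\mathrm{Beta}(j-i,m+1-j)$. Hence
\[
\E\big(\chi(\psi(u_{j+1}))-\chi(\psi(u_j))\mid m,u_1,\dots,u_i\big)\ll(j-i)^{-1/2}+(m-j)^{-1/2}.
\]
Now $m\to\infty$ in probability, and $j(t+1)-j(t)\in\{0,1\}$. The choice $i=0$, $j=j(t)$ gives the first estimate. For the second we may assume $t'\ge t+4$. Take $i=j(t+1)$ and $j=j(t')$. Then $D_t$ is determined by $m,u_1,\dots,u_i$, and $j-i\ge(t'-t)/4$.
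\end{proof}

\begin{proposition}\label{average}
Let $\chi_i:\PP\cup\{1\}\to[0,1]$ $(1\le i\le k)$. For fixed large $N$ and fixed $J\ge1$,
\[
\frac1J\sum_{1\le t\le J}\E\prod_i\chi_i(Z_t(n+h_i))
=\prod_i\sum_p\chi_i(p)g_x(p)+O\Big(\frac1N\Big)+O_N(J^{-1/4})+o(1).
\]
\end{proposition}

\begin{proof}
We use the coupling of Proposition \ref{couple}. For $\mathbf l\in\Z^k$, put
\[
S_{\mathbf l}:=\frac1J\sum_{1\le t\le J}\prod_i\chi_i(Z_{t+l_i}(Y_{h_i})).
\]
Fix $\mathbf l$, and let $\mathbf l'$ be obtained by adding $1$ to $l_i$. Then $S_{\mathbf l'}-S_{\mathbf l}=J^{-1}\sum_tD_{t+l_i}\beta_t$, where $D$ is formed with $\chi_i$ and $Y_{h_i}$, and the family of the $\beta_t\in[0,1]$ is independent of $Y_{h_i}$. Lemma \ref{noise} gives
\[
\E(S_{\mathbf l'}-S_{\mathbf l})^2\le\frac1{J^2}\sum_{t,t'}|\E D_{t+l_i}D_{t'+l_i}|\ll J^{-1/2}+o(1).
\]
Summing over adjacent pairs in the cube $[-N^2,N^2]^k$, we obtain
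\begin{equation}\label{max}
\E\max_{\mathbf l\in[-N^2,N^2]^k}|S_{\mathbf l}-S_{\mathbf 0}|\ll_NJ^{-1/4}+o(1).
\end{equation}

By Lemma \ref{offset} and Proposition \ref{couple}, outside an event of probability $O(1/N)+o(1)$, the average $J^{-1}\sum_t\prod_i\chi_i(Z_t(n+h_i))$ equals $S_{\mathbf l}$ with $l_i=l_{h_i}^+-l_{h_i}^-\in[-N^2,N^2]$. This vector may depend on the $Y_{h_i}$ in any way, since \eqref{max} bounds the maximum. The quantity to be estimated is thus $\E S_{\mathbf 0}$, up to the stated errors. We evaluate $\E S_{\mathbf 0}$ using the independence of the $Y_{h_i}$, the estimate $\E D_t=o(1)$, and Lemma \ref{marg}.
\end{proof}

\section{Study of $M_\nu$ on boxes}\label{s4}

\subsection{Technical preparation}

The first lemma is a version of the entropy decrement argument, in the conditional form of \cite{TT1}.

\begin{lemma}\label{decrement}
Let $(\xi(h))_{h\in\Z}$ be random variables with values in a finite set. Let $(R_p)_p$ be mutually independent, with $R_p$ uniform in $\Z/p\Z$. Assume that $(\xi(\cdot+1),(R_p+1)_p)$ has the same law as $(\xi,(R_p)_p)$. Let $C\ge1$ be an integer and, for each $p$, let $G_p\in[0,1]$ be a function of $\xi(0),\dots,\xi(Cp)$. Then
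\[
\sum_p\frac1p\big\{\E(G_p\mid R_p=0)-\E G_p\big\}^2<\infty.
\]
\end{lemma}

\begin{proof}
For $j\ge1$, put
\[
\Xi_j:=(\xi(h))_{0\le h<(C+1)2^j},\qquad\mathcal R_j:=(R_p)_{p\le2^{j-1}},\qquad
\eta_j:=2^{-j}\Ent(\Xi_j\mid\mathcal R_j).
\]
The block $\Xi_{j+1}$ consists of $\Xi_j$ and a translate of it, and translation permutes the values of $\mathcal R_{j+1}$. Hence $\Ent(\Xi_{j+1}\mid\mathcal R_{j+1})\le2\Ent(\Xi_j\mid\mathcal R_{j+1})$. By the chain rule and the independence of the $R_p$,
\begin{equation}\label{dec}
\eta_j-\eta_{j+1}\ge2^{-j}\,\Inf(\Xi_j;\mathcal R_{j+1}\mid\mathcal R_j)
\ge2^{-j}\sum_{2^{j-1}<p\le2^j}\Inf(\Xi_j;R_p).
\end{equation}

For such a prime $p$, let $\Psi(\Xi_j,\rho)$ be $G_p$ evaluated on $\xi(h+\cdot)$, where $0\le h<p$ and $h\equiv-\rho\pmod p$. By stationarity,
\[
\E\Psi(\Xi_j,R_p)=p\,\E(\mathbf 1_{R_p=0}G_p)=\E(G_p\mid R_p=0).
\]
If $R_p$ is replaced by a copy independent of $\Xi_j$, the mean becomes $\E G_p$. By Pinsker's inequality, the square of the difference is at most $\frac12\Inf(\Xi_j;R_p)$. Summing \eqref{dec} over $j$, we see that the series is at most $\eta_1$.
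\end{proof}

The second lemma is essentially the ergodic input of \cite{TT2}.

\begin{lemma}\label{primes}
Let $T$ be an invertible measure-preserving map of a probability space $(\mathcal X,\mu)$, and let $E_1,\dots,E_k$ be measurable sets. Put $c(d):=\mu(\bigcap_iT^{-dh_i}E_i)$. Then the limit
\[
c^*(d):=\lim_{P\to\infty}\frac1{\pi(P)}\sum_{p\le P}c(dp)
\]
exists for every $d\ge1$, and $c^*(q)\to c^*(1)$ as $q\to\infty$ through the primes.
\end{lemma}

\begin{proof}
We quote three facts. A basic nilsequence is a sequence $F(g^mx_0)$, where $F$ is continuous on a compact nilmanifold and $g$ is a translation of it.

(1) The limit $c^*(d)$ exists. It is also the limit, as $v\to\infty$, of the mean value of $c(dm)$ over the positive integers $m$ coprime to $V:=\prod_{p<v}p$. This follows from \cite[Proposition 3.6]{FHK} on averaging over the reduced classes modulo $V$.

(2) For each $\varepsilon>0$ we have $c=c_1+c_2+c_3$, where $c_1$ is a basic nilsequence, $|c_2|$ has mean value zero, and $|c_3|\le\varepsilon$. This is Leibman's theorem \cite{Le}, which does not require ergodicity.

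(3) For a basic nilsequence $c_1$ there is an integer $m_0\ge1$ with the following property. The mean value of $c_1$ along any progression whose modulus is a multiple of $m_0$ exists, and depends only on the class of the progression modulo $m_0$. Indeed, the orbit closure has finitely many connected components, say $m_0$, which $g$ permutes cyclically, and every positive power of $g^{m_0}$ is uniquely ergodic on each of them. See \cite[Chapter 11]{HK}.

Let $q\nmid m_0$ and $v>m_0$. Split the integers $m$ coprime to $V$ into classes modulo $m_0V$. These classes are equidistributed among the reduced classes modulo $m_0$, which multiplication by $q$ permutes. By (3), $c_1(qm)$ and $c_1(m)$ have the same mean value over such $m$. By (1) and (2), $|c^*(q)-c^*(1)|\le2\varepsilon$.
\end{proof}

\subsection{Estimates on boxes}

Write $\mathbf W_t:=(W_t(n+h_i))_{1\le i\le k}$.

\begin{proposition}\label{invariance}
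For fixed $t$, and uniformly over boxes $B$, we have
\[
\Prob(\mathbf W_t\in B)=\Prob(\mathbf W_0\in B)+o(1).
\]
\end{proposition}

\begin{proof}
Take any sequence of pairs $(x,w)$ with $w\to\infty$, and any sequence of boxes $B=B_1\times\dots\times B_k$. By compactness, we may pass to a subsequence along which the variables
\[
\mathbf 1_{B_i}(W_t(n+h))\quad(1\le i\le k,\ t,h\in\Z),\qquad n\bmod p\quad(p\in\PP)
\]
converge jointly in law. Call the limits $\xi_{i,t}(h)$ and $R_p$. By \eqref{affine} and \eqref{ap}, the process $\xi=(\xi_{i,t})_{i\le k}$ satisfies the hypotheses of Lemma \ref{decrement} for each $t$. Put
\[
c_t(d):=\E\prod_i\xi_{i,t}(dh_i).
\]
Lemma \ref{primes} applies to each $c_t$. It suffices to prove that $c_t(1)$ is independent of $t$.

Fix $t$ and $d\ge1$. By \eqref{affine},
\[
\E\Big(\prod_i\xi_{i,t+1}(pdh_i)\ \Big|\ R_p=0\Big)
=\lim\E\prod_i\mathbf 1_{B_i}\big(W_{t+1}(p(n+dh_i))\big).
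\]
By \eqref{ap}, \eqref{dil} and Lemma \ref{offset}, the right-hand side is $c_t(d)+O(1/p)$. Lemma \ref{decrement} then gives
\[
\sum_p\frac{|c_{t+1}(pd)-c_t(d)|^2}p<\infty.
\]
So the mean of $c_{t+1}(pd)$ over the primes, with weights $1/p$, is $c_t(d)$. By partial summation, it is also $c_{t+1}^*(d)$. Thus
\begin{equation}\label{star}
c_{t+1}^*(d)=c_t(d)\qquad(t\in\Z,\ d\ge1).
\end{equation}
Lemma \ref{primes} now shows that $c_t(q)=c_{t+1}^*(q)$ tends to $c_{t+1}^*(1)=c_t(1)$. Averaging over $q$, we get $c_t^*(1)=c_t(1)$. On the other hand, $c_t^*(1)=c_{t-1}(1)$ by \eqref{star}.
\end{proof}

\begin{theorem}\label{boxes}
Uniformly for $B_1,\dots,B_k\subset\PP$, we have
\[
\sum_{\mathbf p\in B_1\times\dots\times B_k}M_\nu(x,w;\mathbf p)=\prod_i\sum_{p\in B_i}g_x(p)+o(1).
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{average} with $\chi_i=\mathbf 1_{B_i}$. By Proposition \ref{invariance}, each of the $J$ terms of the average differs by $o(1)$ from the left-hand side above. Let $w$, then $J$, then $N$ tend to infinity.
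\end{proof}

\section{Study of $M_\nu$ on arbitrary sets}\label{s5}

\subsection{Technical preparation}

Two measures may nearly agree on all boxes and still be far apart in $\ell^1$. An example is given by $g_x\otimes g_x$ and its conditioning on $(\frac pq)=1$. The following property excludes such behaviour.

Let $\mathcal S$ be countable. A family $\sigma=\sigma_{x,w}$ of probability measures on $\mathcal S^k$ is called \emph{tame} if, for every $\varepsilon>0$, there is a constant $C$ for which the following holds for all large $w$. There are a probability measure $\mu$ on $\mathcal S$ and a measure $\sigma^*$ on $\mathcal S^k$ such that $\|\sigma-\sigma^*\|\le\varepsilon$ and $\sigma^*$ is an average of product measures
\[
\mu_1\otimes\dots\otimes\mu_k,\qquad0\le\mu_i\le C\mu.
\]
Here $\mu$ and $\sigma^*$ may depend on $x$ and $w$. Any family $\mu^{\otimes k}$ is tame. Tameness is preserved when one map $\mathcal S\to\mathcal S'$ is applied to every coordinate.

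\begin{lemma}\label{upgrade}
Let $\sigma$ and $\sigma'$ be tame. If, along a sequence with $w\to\infty$, we have $\sigma(B)-\sigma'(B)\to0$ uniformly over boxes, then $\|\sigma-\sigma'\|\to0$ along that sequence.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. After averaging the two reference measures and enlarging $C$, we may use the same $\mu$ and $C$ for both families. Let $F$ be the indicator of the set where $\sigma>\sigma'$, and put $\eta:=\varepsilon/C^k$.

We use the weak regularity lemma of Frieze and Kannan \cite{FrK}. It gives a partition of $\mathcal S$ into at most $K:=2^{k/\eta^2}$ cells such that the conditional expectation $F_0$ of $F$ on the products of cells, taken with respect to $\mu^{\otimes k}$, satisfies
\[
\Big|\int_B(F-F_0)\,\mathrm d\mu^{\otimes k}\Big|\le\eta
\]
for every box $B$. To see this, note that refining the partition by the sides of an offending box increases $\int F_0^2\,\mathrm d\mu^{\otimes k}$ by more than $\eta^2$. We set $F_0=0$ on products of measure zero, so that $0\le F_0\le1$ everywhere.

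A function with values in $[0,1]$ is an average of indicators. Hence the integral of $F-F_0$ against any $\mu_1\otimes\dots\otimes\mu_k$ with $0\le\mu_i\le C\mu$ has modulus at most $C^k\eta=\varepsilon$. Its integrals against $\sigma$ and $\sigma'$ thus have modulus at most $2\varepsilon$. Therefore
\[
\tfrac12\|\sigma-\sigma'\|=\int F\,\mathrm d(\sigma-\sigma')\le4\varepsilon+K^k\sup_B|\sigma(B)-\sigma'(B)|.\qedhere
\]
\end{proof}

\subsection{Approximation by mixtures of product measures}

\begin{theorem}\label{tame}
The law of $\mathbf W_0$ is tame.
\end{theorem}

\begin{proof}
Let $P$ be a large fixed integer, and put
\[
r:=3k,\qquad\LL:=\log_2P,\qquad N:=P^{r+1},\qquad N':=N-h_kP^r.
\]
We assume $\LL>h_k$ and $N'\ge N/2$. Implied constants do not depend on $P$ unless this is indicated. We shall realize $\mathbf W_0$ on the edges of a hypergraph of mean degree $\asymp\LL^r$, while the dependence between the vertices amounts to only $O(\LL)$ units of information per vertex.

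\medskip\noindent\emph{Step 1: the hypergraph.}
Partition the primes of $(\LL,P]$ into $r$ sets, each with sum of reciprocals $\asymp\LL$. Let $\mathcal D$ be the set of products of one prime from each set. Put
\[
\Delta:=\sum_{d\in\mathcal D}\frac1d\asymp\LL^r,\qquad\tau(m):=|\{d\in\mathcal D:d\mid m\}|.
\]
The function $\tau$ has period $Q$. Over a period, it is a product of $r$ independent counts of prime divisors. Its mean is therefore $\Delta$, and its mean square is $\ll\Delta^2$.

The vertex set is $\mathcal V:=\{0,\dots,N-1\}$. For a residue $a\bmod Q$, the set of edges is
\[
\mathcal E(a):=\big\{(v+dh_1,\dots,v+dh_k):0\le v<N',\ d\in\mathcal D,\ d\mid a+v\big\}.
\]
For uniform $a$, the ratio $|\mathcal E(a)|/(\Delta N')$ has mean $1$ and bounded mean square.

At most $\tau(a+v)$ edges have a given vertex $v$ in a given position $i$. Two of them meet only in $v$. Indeed, a second common vertex would give $d(h_j-h_i)=d'(h_{j'}-h_i)\ne0$. This forces $d=d'$, because the prime factors of $dd'$ exceed $h_k$.

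Let $|F|\le1$ and $d\in\mathcal D$. By \eqref{ap}, \eqref{dil} and Lemma \ref{offset}, we have $W_r(d(n+h_i))=W_0(n+h_i)$ for all $i$, outside an event of probability $O(1/\LL)+o(1)$. So \eqref{affine} gives
\[
d\,\E\Big(\mathbf 1_{d\mid n+v}F\big((W_r(n+v+dh_i))_i\big)\Big)=\E F(\mathbf W_0)+O(1/\LL)+o(1).
\]
Dividing by $d\Delta N'$ and summing over $d$ and $0\le v<N'$, we get
\begin{equation}\label{lift0}
\E F(\mathbf W_0)=\frac1{\Delta N'}\,\E\sum_{e\in\mathcal E(n)}F\big((W_r(n+v))_{v\in e}\big)+O(1/\LL)+o(1).
\end{equation}

Now take the coupling of Proposition \ref{couple}. Put $L_v:=(l_v^-,l_v^+)$, and let $X_v$ be the right-hand side of \eqref{eqoffset} with $t=r$ and with $Y_v$ in place of $A_v$. Thus $X_v$ is a function of $(Y_v,L_v)$. For a set or tuple $U$ of vertices, write $X_U:=(X_v)_{v\in U}$.

Outside an event of probability $O(1/N)+o(1)$, we have $n\equiv a\pmod Q$ and $X_v=W_r(n+v)$ for all $v$. By the Cauchy--Schwarz inequality, this event contributes $O(N^{-1/2})+o(1)$ to the normalized sums over $\mathcal E(n)$ and $\mathcal E(a)$. Hence \eqref{lift0} becomes, uniformly in $F$,
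\begin{equation}\label{lift}
\E F(\mathbf W_0)=\frac1{\Delta N'}\,\E\sum_{e\in\mathcal E(a)}F(X_e)+O(1/\LL)+o(1).
\end{equation}

\medskip\noindent\emph{Step 2: the total dependence.}
Put $\mathcal T:=\sum_v\Ent(X_v)-\Ent(X_{\mathcal V}\mid a)$. For every ordering $\prec$ of $\mathcal V$, the chain rule gives
\begin{equation}\label{chain}
\mathcal T=\sum_v\Inf(X_v;a,X_{\prec v}).
\end{equation}
By data processing, this sum can only increase when each $X_v$ is replaced by $(Y_v,L_v)$. Since $a$ and the $Y_v$ are independent, we obtain
\[
\mathcal T\le\sum_v\Ent(Y_v,L_v)-\Ent(Y_{\mathcal V},L_{\mathcal V}\mid a)
\le\sum_v\Ent(Y_v,L_v)-\sum_v\Ent(Y_v)\le\sum_v\Ent(L_v).
\]
A non-negative integer variable of mean $\lambda$ has entropy at most $1+\log(1+\lambda)$. Lemma \ref{offset} therefore yields
\begin{equation}\label{total}
\mathcal T\ll N\log_2N\ll N\LL.
\end{equation}

\medskip\noindent\emph{Step 3: choice of the conditioning.}
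Let $\theta_v$ $(v\in\mathcal V)$ be uniform in $[0,1]$, independent of each other and of all previous variables. Put $U_s:=\{v:\theta_v\le s\}$ and
\[
\phi(s):=\frac1N\sum_v\E_\theta\,\Inf(X_v;a,X_{U_s\smallsetminus\{v\}}).
\]
Here the information is computed for fixed $\theta$, and $\E_\theta$ is the average over $\theta$. The function $\phi$ is non-negative and non-decreasing. Order the vertices by the values $\theta_v$ and average \eqref{chain}. This gives $\int_0^1\phi(s)\,\mathrm ds=\mathcal T/N$, and so $\phi(\frac12)\ll\LL$ by \eqref{total}.

Put $\eta:=\LL^{-3}$. The interval $[0,1/\LL]$ contains $\lfloor\LL^2\rfloor$ consecutive intervals of length $\eta$. So there is $s\le1/\LL$ with
\[
\phi(s+\eta)-\phi(s)\ll1/\LL.
\]
Write $U:=U_s$ and $U':=U_{s+\eta}$. Let $\Inf_a$ denote information computed conditionally on a given value of $a$, and put
\[
\delta_v:=\Inf_a\big(X_v;X_{U'\smallsetminus\{v\}}\mid X_{U\smallsetminus\{v\}}\big).
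\]
This is a function of $a$, $U$ and $U'$. Let $\bar\delta_v$ be its average over $U'$, for given $a$ and $U$. By the chain rule,
\begin{equation}\label{increment}
\frac1N\sum_v\E\,\bar\delta_v=\phi(s+\eta)-\phi(s)\ll\frac1\LL.
\end{equation}

\medskip\noindent\emph{Step 4: conditional independence along the edges.}
Fix $a$, $U$, a vertex $v\notin U$ and a position $i$. Let $e_1,\dots,e_m$ be the edges of $\mathcal E(a)$ that avoid $U$ and have $v$ in position $i$. By Step 1, $m\le\tau(a+v)$ and the sets $e_j\smallsetminus\{v\}$ are disjoint. The events $e_j\smallsetminus\{v\}\subset U'$ are therefore independent, with a common probability $\kappa\ge\eta^{k-1}\gg1/\Delta$.

At least one of these events occurs with probability $1-(1-\kappa)^m\ge m\kappa/(1+m\kappa)$. In that case, select uniformly one of the indices $j$ for which the event occurs. By symmetry, each index is selected with probability at least $1/(m+1/\kappa)$. When $j$ is selected, we have
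\[
I_j:=\Inf_a\big(X_v;X_{e_j\smallsetminus\{v\}}\mid X_U\big)\le\delta_v.
\]
It follows that $\sum_jI_j\le(m+1/\kappa)\bar\delta_v$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{vertex}
\sum_{j\le m}\sqrt{I_j}\ll\{\tau(a+v)+\Delta\}\sqrt{\bar\delta_v}.
\end{equation}

For $v\notin U$, let $\mu_v$ be the conditional law of $X_v$ given $a$ and $X_U$. For an edge $e$ avoiding $U$, let $\varrho_e$ be the $\ell^1$ distance between $\bigotimes_{v\in e}\mu_v$ and the conditional law of $X_e$, averaged over $X_U$. Pinsker's inequality and the chain rule give
\[
\varrho_e^2\le2\sum_{v\in e}\Inf_a\big(X_v;X_{e\smallsetminus\{v\}}\mid X_U\big).
\]
We take square roots, sum over $e$ using \eqref{vertex}, and average over $a$ and $U$. The Cauchy--Schwarz inequality, the mean square bound for $\tau$, and \eqref{increment} then give
\[
\E\sum_{e\in\mathcal E(a),\ e\cap U=\varnothing}\varrho_e
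\ll\sum_v\E\Big(\{\tau(a+v)+\Delta\}\sqrt{\bar\delta_v}\Big)\ll\frac{\Delta N}{\sqrt\LL}.
\]
A given edge meets $U$ with probability at most $ks\ll1/\LL$. In view of \eqref{lift}, the law of $\mathbf W_0$ is thus at $\ell^1$ distance $O(\LL^{-1/2})+o(1)$ from
\begin{equation}\label{mixture}
\frac1{\Delta N'}\,\E\sum_{e\in\mathcal E(a),\ e\cap U=\varnothing}\ \bigotimes_{v\in e}\mu_v.
\end{equation}
Since $\E|\mathcal E(a)|=\Delta N'$, this is an average of product measures, the edges that meet $U$ being given the zero measure.

\medskip\noindent\emph{Step 5: truncation.}
Let $\bar\mu_v$ be the law of $X_v$, and put $\mu:=N^{-1}\sum_v\bar\mu_v$. For $C>1$, delete from $\mu_v$ the points at which $\mu_v>C\bar\mu_v$. What remains is at most $CN\mu$. As $u\log u\ge-1$ for $u>0$, the deleted mass is at most
\[
\frac{1+\mathbf D(\mu_v\|\bar\mu_v)}{\log C}.
\]
Moreover
\[
\E\sum_{v\notin U}\mathbf D(\mu_v\|\bar\mu_v)=\E_\theta\sum_{v\notin U}\Inf(X_v;a,X_U)\le N\phi(s)\ll N\LL,
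\]
and each vertex lies in at most $k|\mathcal D|$ edges. The deletions therefore change \eqref{mixture} by $O_P(1/\log C)$ in norm. Given $\varepsilon$, we choose $P$, then $C$, then $w$ large enough.
\end{proof}

\section{Proof of Theorem \ref{main} and of its consequences}

\begin{proof}[Proof of Theorem \ref{main}]
The measure $M_\nu(x,w;\cdot)$ is the image of the law of $\mathbf W_0$ under projection on the first component of each coordinate. By Theorem \ref{tame}, it is tame. So is $(g_x/\|g_x\|)^{\otimes k}$, and $\|g_x\|=1+o(1)$. By Theorem \ref{boxes}, these two measures differ by $o(1)$ uniformly on boxes. Lemma \ref{upgrade} gives \eqref{eqmain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first compute the $g_x^{\otimes k}$-measure of the set of admissible tuples. At the cost of $o(1)$, we may restrict each $p_i$ to $(\exp\{(\log x)^{1/3}\},x]$ and disregard coincidences between the $p_i$. Expand
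\[
\prod_{i<j}\frac12\Big\{1+\varepsilon_{ij}\Big(\frac{p_i}{p_j}\Big)\Big\}.
\]
The constant term contributes $\delta+o(1)$, by Mertens' theorem in progressions. In any other term, choose a symbol $(\frac{p_i}{p_j})$ that occurs, and fix the remaining variables. Split $p_i$ and $p_j$ into dyadic ranges, and apply the bound \cite[Lemma 15]{FK}
\[
\sum_{2<p\le P_1}\ \sum_{2<q\le P_2}\alpha_p\beta_q\Big(\frac pq\Big)\ll\frac{P_1P_2}{\min(P_1,P_2)^{1/4}}\qquad(|\alpha_p|,|\beta_q|\le1).
\]
The term is thus $o(1)$. By Theorem \ref{main}, $\Prob(n\in\mathcal A)=\delta+o(1)$. Applying this to the intervals $(x^{1/2},x]$, $(x^{1/4},x^{1/2}],\dots$ gives the logarithmic density.

For the last assertion we argue as in \cite{GKL}. If $|j-j'|>h_k$, Theorem \ref{main} with $2k$ shifts shows that the set of $n$ with $n+j\in\mathcal A$ and $n+j'\in\mathcal A$ has logarithmic density $\delta^2$. Hence
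\[
f_J(n):=\Big|\frac1J\sum_{1\le j\le J}\mathbf 1_{\mathcal A}(n+j)-\delta\Big|
\]
has upper logarithmic mean $\ll J^{-1/2}$. Now
\[
\Big|\frac{|\mathcal A\cap[1,X]|}X-\delta\Big|\le\frac1X\sum_{n\le X}f_J(n)+O\Big(\frac JX\Big).
\]
By partial summation, the right-hand side also has upper logarithmic mean $\ll J^{-1/2}$. Since $J$ is arbitrary, the left-hand side has logarithmic mean zero, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nu}]
The laws of $(\nu(n+h_i))_i$ and $(\nu(n+h_i)-1)_i$ are images of the law of $\mathbf W_0$, so both are tame. Proposition \ref{invariance} with $t=1$ shows that they differ by $o(1)$ on boxes. Lemma \ref{upgrade} gives (a). Applied to $\sigma$ and $\sigma_1^{\otimes k}$, the same lemma gives (c).

For (b), we allow implied constants to depend on the $b_i$. Put $S:=\sum_ib_i\nu(n+h_i)$, and let $V_j$ be uniform on $\{0,\dots,j-1\}$ and independent of the other variables. We have to estimate the law of $S-V_b$. By (a), it is at distance $o(1)$ from that of $S-V_{bJ}$, for every fixed $J$.

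Put $S':=\sum_ib_i|Y_{h_i}|$. By Lemma \ref{offset} and Proposition \ref{couple}, $|S-S'|\le N^2$ with probability $1-O(1/N)$. The laws of $S-V_{bJ}$ and $S'-V_{bJ}$ are therefore at distance $O(1/N+N^2/J)$.

The $|Y_{h_i}|$ are independent Poisson variables of mean $\log_2x+O_N(1)$. So $S'$ satisfies the local limit theorem in $\ell^1$ on the multiples of $\gcd(b_1,\dots,b_k)$. This integer divides $b$, and hence the law of $S'-V_{bJ}$ is at distance $o(1)$ from $(G(m))_{m\in\Z}$. Letting $w$, then $J$, then $N$ tend to infinity proves (b).
\end{proof}

\end{document}
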